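\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oX}{\overline{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Wiener-Hopf Monte Carlo simulation for L\'evy processes beyond the square-root rate}
\author{Claude}
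\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferreiro-Castilla et al.\ \cite{FKSS} estimate the expectation of a Lipschitz function of a L\'evy process and its supremum with root mean square error $\cO(\nu^{-1/4})$ at cost $\nu$, or $\cO(\nu^{-1/3})$ for paths of bounded variation. Stick-breaking methods have since reached $\cO(\nu^{-1/2})$ when increments can be simulated. We construct an estimator with error $\cO(\nu^{-1}\log^c\nu)$ for every L\'evy process that has a moment of order greater than one. It uses the process only through values of the characteristic exponent on the real line, and the power $\nu^{-1}$ is best possible. We also treat the setting of \cite{FKSS} itself, where one only has samples of the extrema at exponential times. There we obtain $\cO(\nu^{-1/2}\log\nu)$ for bounded variation and $\cO(\nu^{-1/(2\rho)})$ for processes with no Gaussian part and $\rho$-summable jumps, $1<\rho\le2$, and we prove that these powers are optimal in the minimax sense.
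\end{abstract}

\section{Introduction}

Lookback options, drawdown risk and ruin over a finite horizon all involve a L\'evy process $X$ together with its running maximum $\oX_t=\sup_{s\le t}X_s$. The joint law of the two is rarely explicit, so $\E[F(X_t,\oX_t)]$ has to be computed numerically. This paper asks how small the root mean square error can be made with $\nu$ operations when the payoff $F$ is an arbitrary Lipschitz function.

Kuznetsov et al.\ \cite{KKPS} proposed to simulate $(X,\oX)$ on a Poisson grid by sampling from the Wiener-Hopf factors. Ferreiro-Castilla, Kyprianou, Scheichl and Suryanarayana \cite{FKSS} combined this with the multilevel method of Giles \cite{Giles}. Their main theorem \cite[Thm.~4.6]{FKSS} gives the rate $\nu^{-1/4}$ for square integrable processes and $\nu^{-1/3}$ if the paths also have bounded variation. They describe a variant with rate $\nu^{-1/2}\log^2\nu$, which requires samples that are not available in general. Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo \cite{GMU} later obtained $\nu^{-1/2}$ whenever the increments of $X$ can be simulated exactly. Without exact increments, the method of Gonz\'alez C\'azares and Mijatovi\'c \cite{GM} has a rate that falls from $\nu^{-1/2}$ to $\nu^{-1/4}$ as the Blumenthal--Getoor index grows from $1$ to $2$.

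Our main result, Theorem \ref{main}, is an estimator with error
\[
\cO\big((1+\E|X_t|^r)\,\nu^{-1}\log^c\nu\big)
\]
for every L\'evy process with $\E|X_t|^r<\infty$, where $1<r\le2$. The constants depend on $r$ alone, and the cost includes all precomputation. Nothing is assumed about the small jumps or about the existence of densities. Theorem \ref{lower} shows that no algorithm does better than $\nu^{-1}$, even for Brownian motion. This determines the complexity of the problem up to logarithmic factors. To our knowledge, no rate better than $\nu^{-1/2}$ in terms of total cost had been proved for general L\'evy processes and Lipschitz payoffs.

The estimator evaluates the characteristic exponent of $X$ instead of sampling from the Wiener-Hopf factors. The exponent is explicit in the models for which \cite{KKPS,FKSS} were designed, and in many others, but this is a change of hypothesis. Theorem \ref{sampling} shows that some change is necessary: an algorithm that sees $X$ only through samples of the factors cannot beat $\nu^{-1/4}$ uniformly over processes with bounded second moment. The same theorem improves the rates of \cite{FKSS} under exactly the hypotheses used there. It gives $\nu^{-1/2}\log\nu$ for bounded variation, and the minimax rate $\nu^{-1/(2\rho)}$ when there is no Gaussian part and the jumps are $\rho$-summable, $1<\rho\le2$.

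Section \ref{prelim} states the assumptions, recalls Spitzer's identity and describes the earlier ideas that we use. Section \ref{method} defines the estimator, and Section \ref{analysis} proves the main result and its optimality. Section \ref{samples} treats algorithms that only sample from the factors. Section \ref{implementation} comments on implementation.

\section{Preliminaries}\label{prelim}

\subsection{L\'evy processes and the cost model}

Let $X$ be a real L\'evy process with Gaussian coefficient $\sigma$, L\'evy measure $\Pi$ and characteristic exponent $\Psi$, so that $\E[\ee^{\ii\theta X_s}]=\ee^{-s\Psi(\theta)}$. Write $\underline X$ for its running infimum and $\mathbf e(q)$ for an independent exponential time of rate $q$. The assumptions of \cite{FKSS} are the following.
\begin{itemize}
\item[(A1)] $\E[X_t^2]<\infty$.
\item[(A2)] $F:\R\times[0,\infty)\to\R$ is $1$-Lipschitz.
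\item[(A3)] For every $q>0$, a sample of $\oX_{\mathbf e(q)}$ or of $\underline X_{\mathbf e(q)}$ has unit cost.
\end{itemize}
For the main result we keep (A2), weaken (A1) to (B1), and replace (A3) by (B3).
\begin{itemize}
\item[(B1)] $\E|X_t|^r<\infty$ for a given $r\in(1,2]$.
\item[(B3)] For every real $\theta$, an evaluation of $\Psi(\theta)$ has unit cost.
\end{itemize}
We use the real number model. Arithmetic operations, comparisons, integer parts, elementary functions, array accesses, uniform random numbers and evaluations of $F$ each have unit cost. The error of an estimator $\widehat F$ is
\[
e(\widehat F)=\E\big[(\widehat F-\E[F(X_t,\oX_t)])^2\big]^{1/2}.
\]
Replacing $\Psi$ by $t\Psi$, we take $t=1$ from now on.

Until the end of Section \ref{analysis}, $m\ge4$ is a power of two and
\begin{equation}\label{parameters}
N=m^2,\quad n=N^2,\quad L=\log_2N,\quad b=\Big\lceil\frac1{r-1}\Big\rceil,\quad R_*=N^b,\quad K=1+\E|X_1|^r .
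\end{equation}
The constants $C$, which may change from line to line, and those implied by $\lesssim$ and $\cO$ depend only on $r$. The notation $\tO$ hides in addition a fixed power of $L$. For a vector, $|\bx|=\sum_k|x_k|$. For a random variable, $\|\cdot\|_q$ is the $L^q$ norm.

\subsection{Spitzer's identity and stick breaking}

Let $(S_j)$ be a random walk with $S_0=0$, and put $\overline S_j=\max_{0\le i\le j}S_i$. Spitzer's form of the Wiener-Hopf factorisation \cite{Spitzer} states that, for real $\alpha,\beta$ and $|z|<1$,
\begin{equation}\label{spitzer}
\sum_{j\ge0}z^j\,\E\big[\ee^{\ii\alpha\overline S_j+\ii\beta(\overline S_j-S_j)}\big]
=\exp\Big(\sum_{l\ge1}\frac{z^l}{l}\,\E\big[\ee^{\ii\alpha S_l^++\ii\beta S_l^-}\big]\Big).
\end{equation}
For integrable steps we also have Kac's formula $\E[\overline S_j]=\sum_{l=1}^j\E[S_l^+]/l$; see \cite{Spitzer}.

Choose $\ell_1$ uniformly from $\{1,\dots,n\}$, then $\ell_2$ uniformly from $\{1,\dots,n-\ell_1\}$, and continue until $\ell_1+\dots+\ell_\kappa=n$. We call $\ell=(\ell_1,\dots,\ell_\kappa)$ the sticks. For every bounded sequence $g$,
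\begin{equation}\label{cycle}
\E\Big[\prod_{k=1}^\kappa g(\ell_k)\Big]=[z^n]\exp\Big(\sum_{l\ge1}\frac{g(l)z^l}{l}\Big),
\end{equation}
where $[z^n]$ extracts the coefficient of $z^n$. Indeed, as sequences in $n$, both sides solve $nc_n=\sum_{l=1}^ng(l)c_{n-l}$ with $c_0=1$. Given $\ell$, let $\xi=(\xi_1,\dots,\xi_\kappa)$ have independent entries with $\xi_k\stackrel{d}{=}X_{\ell_k/n}$. Put $\oX^{(j)}=\max_{0\le i\le j}X_{i/j}$. Comparing \eqref{spitzer} with \eqref{cycle} gives the known representation
\begin{equation}\label{stick}
\big(\oX^{(n)},\ \oX^{(n)}-X_1\big)\stackrel{d}{=}\Big(\sum_k\xi_k^+,\ \sum_k\xi_k^-\Big).
\end{equation}

\begin{lemma}\label{basic}
Assume (B1). Then
\begin{enumerate}
\item[(i)] $\E[\kappa^j]\lesssim L^j$ for $1\le j\le4b+4$;
\item[(ii)] $\E|X_s|^r\lesssim K$ and $\E|X_s|\lesssim K\sqrt s$ for $0<s\le1$;
\item[(iii)] $\E[\oX_1-\oX^{(n)}]\lesssim KL/N$.
\end{enumerate}
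\end{lemma}

\begin{proof}
(i) By \eqref{cycle}, $\E[x^\kappa]=\prod_{i=1}^n(x+i-1)/i$. So $\kappa$ is a sum of independent Bernoulli variables whose means $1/i$ add up to $\cO(L)$.

(ii) Let $X^\circ_s=X_s-s\E[X_1]$. The first bound holds because $|X^\circ|^r$ is a submartingale. For the second, let $k=\lfloor1/s\rfloor$ and let $Y_1,\dots,Y_k$ be consecutive increments of $X^\circ$ of duration $s$. The Cauchy--Schwarz and Marcinkiewicz--Zygmund inequalities give
\[
\sqrt k\,\E|X^\circ_s|\le\E\Big[\Big(\sum_iY_i^2\Big)^{1/2}\Big]\lesssim\E|X^\circ_{ks}|\le\E|X^\circ_1|\le2K .
\]

(iii) Put $g(s)=\E[X_s^+]$. By (ii), $|g(s)-g(s')|\lesssim K|s-s'|^{1/2}$ on $[0,1]$. Kac's formula gives
\[
\E[\oX^{(2j)}-\oX^{(j)}]=\sum_{k=1}^j\Big(\frac{g((2k-1)/(2j))}{2k-1}-\frac{g(k/j)}{2k}\Big)\lesssim\frac{K}{\sqrt j}\sum_{k=1}^j\frac1k .
\]
Sum over $j=n,2n,4n,\dots$, and note that $\oX^{(j)}\uparrow\oX_1$ along this sequence.
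\end{proof}

\subsection{The method in context}

Representation \eqref{stick} is the discrete counterpart of the description of the convex minorant by Pitman and Uribe Bravo \cite{PU}. The use of stick breaking for Monte Carlo estimation is due to \cite{GMU}.

Our gain over $\nu^{-1/2}$ rests on an idea that goes back to Bakhvalov \cite{Bakhvalov}. A Lipschitz function on a square is determined to within $\cO(N^{-1/2})$ by $N$ of its values. If the resulting approximation is used as a control variate, then $N$ samples of the remainder give an error of order $N^{-1}$. The difficulty is that the mean of the control variate must also be found to accuracy $N^{-1}$. For general distributions, Leluc et al.\ \cite{LPSZ} do this with a larger auxiliary sample, which saves evaluations of the integrand. We have to do it in nearly linear total time.

To that end we compute Wiener-Hopf factors from $\Psi$. Fusai et al.\ \cite{FGM} price discretely monitored options by combining Spitzer's identity with Hilbert and $z$-transforms, and Lemma \ref{factor} is an exact finite formula of that type. Boyarchenko and Levendorski\u{\i} \cite{BL} compute and simulate joint laws of extrema very efficiently by contour deformation, assuming that $\Psi$ extends analytically to a cone and grows there. We have no such extension. The main new step is Proposition \ref{fast}, which sums the finite formula quickly for arbitrary $\Psi$. It adapts the upward pass of the fast multipole method of Greengard and Rokhlin \cite{GR}.

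We borrow three further devices. Tables of increments obtained by Fourier inversion appear, for example, in Chen et al.\ \cite{CFL}. Our treatment of heavy tails has the form of the combination technique for sparse grids \cite{GSZ}. Section \ref{samples} uses path splitting, whose role in multilevel methods is described by Giles and Haji-Ali \cite{GH}.

\section{A multilevel Wiener-Hopf control variate}\label{method}

\subsection{Random rounding}

Let $w$ be the probability density proportional to $\big(y^{-1}\sin\frac{\pi y}{4b+4}\big)^{4b+4}$. Its Fourier transform $\widehat w(\theta)=\int\ee^{\ii\theta y}w(y)\,\dd y$ is an explicit B-spline with values in $[0,1]$ that vanishes for $|\theta|\ge\pi$. Poisson summation therefore gives
\begin{equation}\label{poisson}
\sum_{j\in\Z}w(j-y)\ee^{\ii\theta j}=\widehat w(\theta)\ee^{\ii\theta y},\qquad y\in\R,\ |\theta|\le\pi .
\end{equation}
In particular $\sum_jw(j-y)=1$. For $\delta>0$, let $[x]_\delta$ be the random variable that equals $\delta j$ with probability $w(j-x/\delta)$. Vectors are rounded coordinatewise, and all roundings are independent.

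\begin{lemma}\label{rounding}
For $x\in\R$ and $s,\delta>0$:
\begin{enumerate}
\item[(i)] $\E\big[\ee^{\ii\theta[X_s]_\delta/\delta}\big]=\widehat w(\theta)\ee^{-s\Psi(\theta/\delta)}$ for $|\theta|\le\pi$;
\item[(ii)] $\|[x]_\delta-x\|_{4b+2}\lesssim\delta$, and $[x]_\delta$ can be sampled at expected cost $\cO(1)$;
\item[(iii)] if $g$ is $1$-Lipschitz, then $x\mapsto\E[g([x]_\delta)]$ has Lipschitz constant $\cO(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{poisson}. We have $|w(y)|+|w'(y)|\lesssim(1+|y|)^{-4b-4}$, which gives the moment bound in (ii). For sampling, use inversion and scan the integers in order of their distance from $x/\delta$. In (iii) we may take $\delta=1$. Since $\sum_jw'(j-x)=0$, the derivative in question is $-\sum_j(g(j)-g(x))w'(j-x)$, which is $\cO(1)$.
\end{proof}

\subsection{Spatial levels}

Let $f:[0,\infty)^2\to\R$ satisfy
\begin{equation}\label{fclass}
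f(0,0)=0,\qquad|f(u,d)-f(u',d')|\le2\big(|u-u'|+|d-d'|\big).
\end{equation}
For $R>0$ put $\langle x\rangle_R=\dist(x,R\Z)$ and
\[
u_R(x)=\int_0^x\mathbf 1_{\{y\in[0,R)+2R\Z\}}\,\dd y,\qquad d_R(x)=u_R(x)-x .
\]
On $[-R,R]$ these two functions equal $x^+$ and $x^-$. Modulo $R$ they have period $2R$, and $|u_R'|+|d_R'|=1$ almost everywhere. For a vector $\bx$ of any length define
\[
\Phi(\bx)=f\Big(\sum_kx_k^+,\sum_kx_k^-\Big),\qquad
\Phi_R(\bx)=f\Big(\Big\langle\sum_ku_R(x_k)\Big\rangle_R,\Big\langle\sum_kd_R(x_k)\Big\rangle_R\Big).
\]
Both functions are $2$-Lipschitz for $|\cdot|$, they vanish at $0$, and they agree when $|\bx|\le R/2$. Set $\Delta_0=\Phi_1$ and $\Delta_j=\Phi_{2^j}-\Phi_{2^{j-1}}$ for $j\ge1$. Each $\Delta_j$ is $4$-Lipschitz, and for $j\ge1$ it vanishes when $|\bx|\le2^{j-2}$.

Level $j$ will use a mesh proportional to $2^j$. For $\mu\in\{m,N\}$, define the control variate and the remainder by
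\begin{equation}\label{cv}
\Gamma_\mu(\bx)=\sum_{j=0}^{bL}\Delta_j\big([\bx]_{2^j/\mu}\big),\qquad D_\mu(\bx)=\Phi_{R_*}(\bx)-\Gamma_\mu(\bx).
\end{equation}

\begin{lemma}\label{levels}
For $\bx\in\R^k$ and $\mu\in\{m,N\}$:
\begin{enumerate}
\item[(i)] $|\Phi(\bx)-\Phi_{R_*}(\bx)|\lesssim|\bx|^r/N$;
\item[(ii)] $\|D_\mu(\bx)\|_2\lesssim Lk^{2b+1}(1+|\bx|)/\mu$;
\item[(iii)] $\bx\mapsto\E[D_\mu(\bx)]$ has Lipschitz constant $\cO(L)$ for $|\cdot|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference is at most $4|\bx|\mathbf 1_{\{|\bx|>R_*/2\}}$, and $R_*^{r-1}\ge N$.

(ii) Write $\bx^j=[\bx]_{2^j/\mu}$ and $E_j=|\bx^j-\bx|$. Since $R_*=2^{bL}$, we have $D_\mu(\bx)=\sum_j(\Delta_j(\bx)-\Delta_j(\bx^j))$. Lemma \ref{rounding} gives $\|E_j\|_{4b+2}\lesssim k2^j/\mu$, so the term $j=0$ has norm $\cO(k/\mu)$. A term with $j\ge1$ vanishes unless $|\bx|>2^{j-3}$ or $E_j>2^{j-3}$. Hence
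\[
|\Delta_j(\bx)-\Delta_j(\bx^j)|\lesssim E_j\big(2^{-j}|\bx|+(2^{-j}E_j)^{2b}\big).
\]
The $L^2$ norm of the right side is $\cO\big(k|\bx|/\mu+2^j(k/\mu)^{2b+1}\big)$. Now use $2^j\le N^b\le\mu^{2b}$ and sum over $j$.

(iii) Apply Lemma \ref{rounding}(iii) to each $\Delta_j$, one coordinate at a time.
\end{proof}

\subsection{Tables for the increments}

The same construction, with the finer resolution $\mu=N$, provides approximate increments.

\begin{lemma}\label{tables}
Assume (B1) and (B3), and let $0<s\le1$. In $\tO(N)$ operations one can compute a probability distribution with $\cO(NL)$ atoms such that a variable $Y$ with this distribution can be coupled with $X_s$ to satisfy $\E|Y-X_s|\lesssim KL/N$.
\end{lemma}

\begin{proof}
The function $\tau_R(x)=\langle u_R(x)\rangle_R-\langle d_R(x)\rangle_R$ has period $2R$ and is bounded by $R/2$. Let $\Lambda_{R,\delta}$ be the law of $\tau_R([X_s]_\delta)$, and put
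\[
\Lambda=\Lambda_{1,1/N}+\sum_{j=1}^{bL}\big(\Lambda_{2^j,2^j/N}-\Lambda_{2^{j-1},2^j/N}\big).
\]
Each term is determined by the law of the integer $[X_s]_\delta/\delta$ modulo $2N$. By Lemma \ref{rounding}(i), one fast Fourier transform (FFT) of length $2N$ gives this law exactly. Thus $\Lambda$ is computed in $\tO(N)$ operations. It is a signed measure of total mass one with $\cO(NL)$ atoms, all in $[-R_*,R_*]$.

Let $g$ be $1$-Lipschitz with $g(0)=0$, and take $f(u,d)=g(u-d)$ and $k=1$ in Lemma \ref{levels}. Then $\Phi=g$, $\Phi_R=g\circ\tau_R$ and $\E[\Gamma_N(X_s)]=\int g\,\dd\Lambda$. Parts (i) and (ii) of that lemma give $|\int g\,\dd\Lambda-\E[g(X_s)]|\lesssim KL/N$. Let $G$ and $G_0$ be the distribution functions of $\Lambda$ and $X_s$. Choosing $g'=\sgn(G_0-G)$ yields
\[
\int_\R|G-G_0|\,\dd x\lesssim KL/N .
\]

The function $G$ need not be monotone, so we rearrange it. With $U$ uniform on $(0,1)$, set
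\[
Y=-R_*+\mathrm{Leb}\{x\in[-R_*,R_*]:G(x)<U\}.
\]
The law of $Y$ is found by sorting the values of the step function $G$. The same formula with $G_0$ in place of $G$ gives $G_0^{-1}(U)$ truncated to $[-R_*,R_*]$. Consequently
\[
\E|Y-G_0^{-1}(U)|\le\int_{-R_*}^{R_*}|G-G_0|\,\dd x+\E[(|X_s|-R_*)^+]=\int_\R|G-G_0|\,\dd x .\qedhere
\]
\end{proof}

\subsection{Definition of the estimator}\label{definition}

From now on $f(u,d)=F(u-d,u)-F(0,0)$, which satisfies \eqref{fclass}. Compute the tables of Lemma \ref{tables} for $s=2^i/n$, $0\le i\le2L$. Given the sticks, write each $\ell_k$ in binary, draw an independent value from the corresponding table for every non-zero digit, and let $\widetilde\xi_k$ be the sum of these values. List all the draws as $Y_1,\dots,Y_Q$, where $Q\le(2L+1)\kappa$. By Lemmas \ref{basic} and \ref{tables}, there is a coupling with common sticks for which
\begin{equation}\label{coupling}
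\E|\widetilde\xi-\xi|\lesssim KL^3/N .
\end{equation}

Since $X_1$ may have infinite variance, we use importance sampling. Put
\[
W=1+\sum_{i=1}^Q|Y_i|,\qquad\overline W=\E[W\mid\ell],\qquad\frac{\dd\mathbb Q}{\dd\mathbb P}=\frac W{\overline W},\qquad\Theta=\frac{\overline W}W\,D_m(\widetilde\xi).
\]
The sticks have the same law under $\mathbb Q$ and $\mathbb P$. Given $\ell$, the law of the draws under $\mathbb Q$ is a mixture. With probability $1/\overline W$ nothing is changed, and with probability $\E[|Y_i|\mid\ell]/\overline W$ the weights in the table for $Y_i$ are multiplied by $|y|$ and normalised. We precompute the absolute means and the cumulative weights of both versions of each table. With binary search, a sample of $\Theta$ under $\mathbb Q$ then has expected cost $\tO(1)$.

The estimator is
\begin{equation}\label{estimator}
\widehat F_N=F(0,0)+\widehat\Gamma+\frac1N\sum_{i=1}^N\Theta^{(i)},
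\end{equation}
where the $\Theta^{(i)}$ are independent samples under $\mathbb Q$, and $\widehat\Gamma$ is a deterministic approximation of $\E[\Gamma_m(\xi)]$ that we construct next.

\section{Analysis of the estimator}\label{analysis}

By \eqref{cv}, $\E[\Gamma_m(\xi)]$ is a signed sum of $2bL+1$ terms $\E[\Phi_R([\xi]_\delta)]$, in each of which $R\le R_*$ and $M:=R/\delta\in\{m,m/2\}$. Fix one such term. We show how to compute it in $\tO(M^2)=\tO(N)$ operations.

\subsection{A finite Wiener-Hopf formula}

Let $\U_M$ be the set of $M$-th roots of unity. With $M^2$ evaluations of $F$ and a two-dimensional FFT we find coefficients $h(x,y)$, of modulus at most $2R_*$, such that
\begin{equation}\label{dft}
f\big(\delta\langle j\rangle_M,\delta\langle j'\rangle_M\big)=\sum_{x,y\in\U_M}h(x,y)\,x^jy^{-j'},\qquad j,j'\in\Z .
\end{equation}
For $\zeta=\ee^{\ii\theta}\in\U_{2M}$ with $\theta\in(-\pi,\pi]$, define
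\[
\varphi_\zeta=\ee^{-\Psi(\theta/\delta)/n},\qquad z(\omega)=\ee^{-1/n+2\pi\ii\omega},\qquad\lambda_\zeta(\omega)=-\widehat w(\theta)\log\big(1-z(\omega)\varphi_\zeta\big),
\]
with the principal logarithm. The discrete Wiener-Hopf factors are
\[
A^\pm(\omega,x)=\exp\Big(\frac12\lambda_x(\omega)\pm\frac1M\sum_{\zeta^M=-1}\frac{\zeta\,\lambda_\zeta(\omega)}{\zeta-x}\Big),\qquad x\in\U_M .
\]

\begin{lemma}\label{factor}
With $B(\omega)=\sum_{x,y\in\U_M}h(x,y)A^+(\omega,x)A^-(\omega,y)$, we have
\begin{equation}\label{contour}
\E[\Phi_R([\xi]_\delta)]=\int_0^1\ee^{1-2\pi\ii n\omega}B(\omega)\,\dd\omega .
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta_k=[\xi_k]_\delta/\delta$. By \eqref{dft},
\[
\Phi_R([\xi]_\delta)=\sum_{x,y}h(x,y)\prod_kx^{u_M(\eta_k)}y^{-d_M(\eta_k)} .
\]
The sequence $j\mapsto x^{u_M(j)}y^{-d_M(j)}$ has period $2M$. It equals $x^j$ for $0\le j<M$ and $y^j$ for $-M\le j<0$. Its discrete Fourier coefficients are geometric sums, and evaluating them gives
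\[
x^{u_M(j)}y^{-d_M(j)}=\frac{x^j+y^j}2+\frac1M\sum_{\zeta^M=-1}\Big(\frac\zeta{\zeta-x}-\frac\zeta{\zeta-y}\Big)\zeta^j .
\]
Given $\ell$, the $\eta_k$ are independent, and $\E[\zeta^{\eta_k}\mid\ell]=\widehat w(\theta)\varphi_\zeta^{\ell_k}$ by Lemma \ref{rounding}(i). Moreover $\sum_{l\ge1}\widehat w(\theta)\varphi_\zeta^lz(\omega)^l/l=\lambda_\zeta(\omega)$ for real $\omega$. By \eqref{cycle}, the expectation of the product over $k$ is therefore the coefficient of $z^n$ in a power series that converges for $|z|<1$ and equals $A^+(\omega,x)A^-(\omega,y)$ at $z(\omega)$. Cauchy's formula gives \eqref{contour}.
\end{proof}

\subsection{Fast summation}

A direct evaluation of $B$ at a single point already takes about $M^2$ operations, which is our whole budget. We use the fact that $A^+(\omega,x)$ is a product of factors indexed by $\zeta$, each of which is singular only near one value of $x$ and near one value of $\omega$.

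For a half-open dyadic interval $I\subset[0,1)$ with midpoint $c_I$, let $3I$ be the closed concentric interval of length $3|I|$. Let $\D_I$ be the closed complex disc with centre $c_I$ and radius $|I|$. Put
\[
P_{I,k}(a)=\big((a-c_I)/|I|\big)^k,\qquad p=L^3 .
\]
Suppose that $T$ is analytic and bounded by $H$ on $\D_I$. By Cauchy's estimates, its Taylor series $T=\sum_kt_kP_{I,k}$ satisfies
\begin{equation}\label{taylor}
|t_k|\le H,\qquad\sup_I\Big|T-\sum_{k<p}t_kP_{I,k}\Big|\le2H2^{-p}.
\end{equation}
Interpolation at the $p$ Chebyshev nodes of $I$ has Lebesgue constant at most $p$. So if $\widetilde T$ is the polynomial of degree less than $p$ that interpolates values within $\varepsilon$ of those of $T$ at these nodes, then
\begin{equation}\label{interpolation}
\sup_I|T-\widetilde T|\le p\,(\varepsilon+4H2^{-p}).
\end{equation}
We also need the elementary inequality
\begin{equation}\label{angle}
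|1-\gamma\ee^{2\pi\ii v}|\ge\dist(v,\Z),\qquad\gamma\ge0,\ v\in\R .
\end{equation}

Let $\omega_\zeta=\operatorname{Im}\Psi(\theta/\delta)/(2\pi n)$, so that $z(\omega)\varphi_\zeta=|\varphi_\zeta|\ee^{-1/n+2\pi\ii(\omega-\omega_\zeta)}$. For a non-empty set $Z\subset\U_{2M}$, define a partition $\cP(Z)$ of $[0,1)$ as follows. Start with $[0,1)$, and bisect an interval $J$ whenever $|J|>1/(16n)$ and $3J$ meets $\omega_\zeta+\Z$ for some $\zeta\in Z$.

\begin{lemma}\label{mesh}
The partition $\cP(Z)$ has $\cO(L\,\#Z)$ intervals. For $J\in\cP(Z)$ and $\zeta\in Z$, the function $\lambda_\zeta$ is analytic on $\D_J$ and satisfies $|\lambda_\zeta|\lesssim L$ there.
\end{lemma}

\begin{proof}
There are $\cO(L)$ generations, and each $\zeta$ causes a bounded number of bisections in each generation. Let $\omega\in\D_J$. If $|J|\le1/(16n)$, then $|z(\omega)\varphi_\zeta|\le\ee^{-1/(2n)}$. Otherwise $3J$ misses $\omega_\zeta+\Z$, so $\dist(\operatorname{Re}\omega-\omega_\zeta,\Z)\ge|J|/2\ge1/(32n)$ and \eqref{angle} applies. In both cases $1-z(\omega)\varphi_\zeta$ avoids $(-\infty,0]$ and has modulus between $1/(32n)$ and $1+\ee^{2\pi}$.
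\end{proof}

\begin{prop}\label{fast}
Assume (A2) and (B3). Then $\E[\Phi_R([\xi]_\delta)]$ can be computed deterministically with error $\cO(N^{-2})$ in $\tO(N)$ operations, uniformly over all L\'evy processes.
\end{prop}

\begin{proof}
\emph{Step 1: local sums.} Consider the tree of dyadic intervals $I\subset[0,1)$ with $|I|\ge1/M$. Put
\[
Z_I=\{\ee^{2\pi\ii a}:a\in3I\cap(2M)^{-1}\Z\}.
\]
Then $\#Z_I\le7M|I|$, we have $Z_{I'}\subset Z_I$ for a child $I'$ of $I$, and $Z_{[0,1)}=\U_{2M}$. The Chebyshev nodes of the intervals in $\cP(Z_I)$ are called the \emph{nodes of $I$}. There are $\tO(M|I|)$ of them. For $Z\subset\U_{2M}$ write
\[
\Sigma_Z(\omega,a)=\frac1M\sum_{\zeta\in Z,\ \zeta^M=-1}\frac{\zeta\,\lambda_\zeta(\omega)}{\zeta-\ee^{2\pi\ii a}} .
\]
Fix $y\in\U_M$. For $a\in I\cap M^{-1}\Z$, $x=\ee^{2\pi\ii a}$ and $0\le k<p$, define
\[
v_I(\omega,a)=h(x,y)\exp\big(\tfrac12\lambda_x(\omega)+\Sigma_{Z_I}(\omega,a)\big),\qquad
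S^y_{I,k}(\omega)=\sum_{a\in I\cap M^{-1}\Z}P_{I,k}(a)\,v_I(\omega,a).
\]
At the root of the tree we have
\begin{equation}\label{root}
B(\omega)=\sum_{y\in\U_M}S^y_{[0,1),0}(\omega)\,A^-(\omega,y).
\end{equation}

By \eqref{angle}, $M^{-1}\sum_{\zeta^M=-1}|\zeta-x|^{-1}\lesssim L$ for $x\in\U_M$. The function $v_I$ involves $\lambda_\zeta$ only for $\zeta\in Z_I$. Lemma \ref{mesh} thus shows that, on every disc $\D_J$ with $J\in\cP(Z_I)$, the function $S^y_{I,k}$ is analytic and
\begin{equation}\label{size}
|S^y_{I,k}(\omega)|\le\sum_a|v_I(\omega,a)|\le H:=\ee^{CL^2}.
\end{equation}
Likewise, for $C$ large enough, $A^\pm$ and $B$ are analytic and bounded by $H$ on the discs of $\cP(\U_{2M})$.

\emph{Step 2: recursion.} Let $I'$ be a child of $I$ and let $\omega\in[0,1)$. Consider
\[
T(a)=P_{I,k}(a)\exp\Sigma_{Z_I\setminus Z_{I'}}(\omega,a),\qquad a\in\D_{I'} .
\]
On this disc $|a-c_I|\le3|I|/4$, so $|P_{I,k}|\le1$. For $\zeta\notin Z_{I'}$, inequality \eqref{angle} gives $|\zeta-\ee^{2\pi\ii a}|\ge|I'|/2$. The sum in the exponent has at most $7M|I|$ terms, and $|\lambda_\zeta(\omega)|\lesssim L$. Hence $T$ is analytic and bounded by $\ee^{CL}$ on $\D_{I'}$. Denote its Taylor coefficients by $t_{I',k,l}(\omega)$, and note that they do not depend on $y$. Since $P_{I,k}v_I=Tv_{I'}$ on $I'\cap M^{-1}\Z$, it follows from \eqref{taylor} and \eqref{size} that
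\begin{equation}\label{recursion}
S^y_{I,k}(\omega)=\sum_{I'\text{ child of }I}\ \sum_{l<p}t_{I',k,l}(\omega)\,S^y_{I',l}(\omega)+\cO(\ee^{CL}H2^{-p}).
\end{equation}

\emph{Step 3: the algorithm and its error.} We store each $S^y_{I,k}$ approximately, as a piecewise polynomial on $\cP(Z_I)$ obtained by interpolation at the nodes of $I$. At a leaf the sum has a single term, which we evaluate directly. For any other $I$, we obtain the values at the nodes from \eqref{recursion}, dropping the remainder and using the stored polynomials of the children. Let $\varepsilon_I$ be the largest error over $y$, $k$ and $\omega\in[0,1)$. By \eqref{interpolation}, \eqref{size} and \eqref{recursion}, we have $\varepsilon_I\le4pH2^{-p}$ at the leaves and
\[
\varepsilon_I\le\ee^{CL}\Big(\max_{I'\text{ child of }I}\varepsilon_{I'}+H2^{-p}\Big)
\]
elsewhere. The tree has depth at most $L$, so $\varepsilon_{[0,1)}\le\ee^{CL^2}2^{-p}$.

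Next we evaluate \eqref{root} at the nodes of $[0,1)$ and interpolate once more. This gives a piecewise polynomial that differs from $B$ by at most $\ee^{CL^2}2^{-L^3}\lesssim N^{-2}$. We insert it in \eqref{contour}, integrate each piece exactly by repeated integration by parts, and return the real part.

\emph{Step 4: cost.} At one node of $I$, all the coefficients $t_{I',k,l}$ with $k,l<p$ are obtained from $\tO(M|I|)$ additions, multiplications, divisions and exponentials of power series truncated at order $p$. Each of these takes $\cO(p^2)$ operations. The coefficients and the partitions therefore cost
\[
\sum_I\tO\big((M|I|)^2\big)=\tO(M^2).
\]
They are computed once and used for every $y$. For a fixed $y$, the recursion and the interpolation take $\tO(1)$ operations per node, hence $\sum_I\tO(M|I|)=\tO(M)$ in total. There are $M$ values of $y$.

Finally, $\zeta/(\zeta-y)$ depends only on $y/\zeta$, so the sum in $A^-(\omega,y)$ is a cyclic convolution. At each of the $\tO(M)$ nodes of $[0,1)$, the FFT gives $A^-(\omega,y)$ for all $y$ in $\tO(M)$ operations, and \eqref{root} takes $\tO(M)$ more. The last interpolation and the integration cost $\tO(M)$. The total is $\tO(M^2)=\tO(N)$.
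\end{proof}

\subsection{Explicit convergence rates}

Let $\widehat\Gamma$ be the signed sum of the $2bL+1$ approximations given by Proposition \ref{fast}. This completes the definition of \eqref{estimator}. The algorithm depends only on $r$ and $N$; in particular it does not use $K$.

\begin{theorem}\label{main}
For each $r\in(1,2]$ there is a constant $c$ with the following property. For every $\nu\ge2$ one can choose $N$, depending only on $r$ and $\nu$, such that for all $X$ and $F$ satisfying (B1), (A2) and (B3) the estimator $\widehat F_N$ has expected total cost $\cO(\nu)$ and
\[
e(\widehat F_N)\lesssim\big(1+\E|X_1|^r\big)\,\frac{\log^c\nu}{\nu}.
\]
\end{theorem}

\begin{proof}
We start with the bias. By \eqref{stick} and Lemma \ref{basic}(iii),
\[
\E[F(X_1,\oX_1)]=F(0,0)+\E[\Phi(\xi)]+\cO(KL/N).
\]
Lemma \ref{basic} also gives $\E|\xi|^r\le\E[\kappa^{r-1}\sum_k|\xi_k|^r]\lesssim KL^2$. By Lemma \ref{levels}(i), therefore,
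\[
\E[\Phi(\xi)]=\E[\Gamma_m(\xi)]+\E[D_m(\xi)]+\cO(KL^2/N).
\]
The first term on the right is $\widehat\Gamma+\cO(L/N^2)$ by Proposition \ref{fast}. By Lemma \ref{levels}(iii) and \eqref{coupling}, the second differs from $\E[D_m(\widetilde\xi)]=\E_{\mathbb Q}[\Theta]$ by $\cO(KL^4/N)$. So the bias is $\cO(KL^4/N)$.

For the variance, note that $1+|\widetilde\xi|\le W$ and $\overline W\lesssim KL\kappa$. Apply Lemma \ref{levels}(ii) conditionally on the sticks and the draws, and recall that $m^2=N$. This gives
\[
\E_{\mathbb Q}[\Theta^2]=\E\Big[\frac{\overline W}WD_m(\widetilde\xi)^2\Big]
\lesssim\frac{L^2}N\,\E\big[\kappa^{4b+2}\,\overline WW\big]
=\frac{L^2}N\,\E\big[\kappa^{4b+2}\,\overline W^2\big]
\lesssim\frac{K^2L^{4b+8}}N .
\]
We average $N$ samples, so $e(\widehat F_N)\lesssim KL^{2b+4}/N$.

The tables, the number $\widehat\Gamma$ and the $N$ samples each have expected cost $\tO(N)$, by Lemma \ref{tables}, Proposition \ref{fast} and Section \ref{definition}. The total is thus $\cO(NL^{c_0})$ for a fixed $c_0$. Take the largest admissible $N$ with $NL^{c_0}\le\nu$, or $N=16$ if there is none. The claim follows with $c=c_0+2b+4$.
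\end{proof}

The power of $\nu$ cannot be improved. The proof is Bakhvalov's averaging argument \cite{Bakhvalov}.

\begin{theorem}\label{lower}
Suppose that (B1) holds and that the law of $(X_1,\oX_1)$ is not singular with respect to planar Lebesgue measure. There is $c_X>0$ such that, for every $\nu\ge1$, any estimator that uses on average at most $\nu$ values of $F$, for each $F$ satisfying (A2), has $\sup_Fe(\widehat F)\ge c_X/\nu$. This holds even if the law of $X$ is known and all other operations are free.
\end{theorem}

\begin{proof}
The law dominates $\eta$ times Lebesgue measure on a bounded set $E$ of positive area, for some $\eta>0$. By the Lebesgue density theorem there is $c_1>0$ such that, for all small dyadic $h$, at least $c_1h^{-2}$ dyadic squares $Q$ of side $h$ have $7/8$ or more of their area in $E$. For such a square put $\psi_Q=\dist(\cdot,\R^2\setminus Q)$. This function is at least $h/4$ on the concentric square of side $h/2$, and at least half of that square lies in $E$. Hence $\E[\psi_Q(X_1,\oX_1)]\ge\eta h^3/32$.

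Choose $h$ of order $\nu^{-1/2}$ so that there are at least $4\nu$ such squares. Let $F=\sum_Q\epsilon_Q\psi_Q$ with independent uniform signs $\epsilon_Q$. Every such $F$ satisfies (A2), and one evaluation reveals at most one sign. With probability at least $1/2$ the estimator makes at most $2\nu$ evaluations. Conditionally on its random numbers and on the values it has seen, the unrevealed signs are still independent and uniform. The mean square error, averaged over the signs, is therefore at least $\nu(\eta h^3/32)^2$, which is of order $\nu^{-2}$.
\end{proof}

\begin{remark}
The hypothesis of Theorem \ref{lower} holds for Brownian motion, whose joint law with its maximum has a density. Theorem \ref{main} does not conflict with the lower bounds of Creutzig et al.\ \cite{CDMR}, on account of which $\nu^{-1/2}$ is called optimal in \cite{FKSS}. Those bounds concern all Lipschitz functionals of the path, whereas our payoffs depend on two real variables.
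\end{remark}

The table compares the available rates for Lipschitz functions of $(X_1,\oX_1)$ under (A1). An entry $\alpha$ stands for the rate $\nu^{-\alpha}$, up to an arbitrarily small loss in the exponent. We write $\rho_0$ for the larger of $1$ and the Blumenthal--Getoor index.
\begin{center}\small
\begin{tabular}{llcc}
\hline
Method & Access to $X$ & $\sigma=0$ & $\sigma\ne0$\\
\hline
Multilevel Wiener-Hopf \cite{FKSS} & (A3) & $1/4$; $1/3$ if bounded var. & $1/4$\\
Stick breaking, Gaussian \cite{GM} & triplet, jumps & $1/(2\rho_0)$ & $(3-\rho_0)/4$\\
Stick breaking \cite{GMU} & exact increments & $1/2$ & $1/2$\\
Theorem \ref{sampling} & (A3) & $1/(2\rho_0)$ & $1/4$\\
Theorem \ref{main} & (B3) & $1$ & $1$\\
\hline
\end{tabular}
\end{center}
The rates of Dereich and Heidenreich \cite{DH} and Dereich \cite{D} are no better than those in the second row. Their methods cover general path functionals of L\'evy-driven equations, however, and \cite{GMU,GM} also cover barrier payoffs and the time of the supremum. We do not treat these extensions.

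\section{Algorithms that only sample from the factors}\label{samples}

We now return to assumptions (A1)--(A3) and drop the conventions \eqref{parameters}. Put $X^\star_h=\sup_{s\le h}|X_s|$. For $\rho\in[1,2]$, let $\cL_\rho$ be the class of L\'evy processes with
\[
\E[X_1^2]\le1,\qquad\E[X^\star_h]\le h^{1/\rho}\quad\text{for }0<h\le1 .
\]
In this section implied constants depend only on $\rho$.

By Doob's inequality, every process satisfying (A1) is a multiple of a member of $\cL_2$. It is a multiple of a member of $\cL_\rho$ if in addition $\sigma=0$ and $\int_{|x|<1}|x|^\rho\,\Pi(\dd x)<\infty$. Indeed, the Burkholder--Davis--Gundy inequality then gives
\[
\E\Big[\sup_{s\le h}\big|X_s-s\E[X_1]\big|^\rho\Big]\lesssim\E\Big[\sum_{s\le h}|X_s-X_{s-}|^\rho\Big]=h\int|x|^\rho\,\Pi(\dd x).
\]
For $\rho=1$ this condition is bounded variation. Multiplying $X$ by a constant multiplies the upper bounds below by the modulus of that constant.

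The improvement over \cite{FKSS} comes from reusing the part of the path that two consecutive levels share. Let $\bV_j$ be the value of $(X,\oX)$ at the $j$-th arrival of an independent Poisson process of rate $n$. As in \cite[Thm.~1]{KKPS}, this chain is simulated from $\bV_0=(0,0)$ by the steps
\[
(v,u)\mapsto\big(v+S+I,\ u\vee(v+S)\big),
\]
where $S$ and $I$ are independent copies of $\oX_{\mathbf e(n)}$ and $\underline X_{\mathbf e(n)}$. Put $\mu_n=\E[F(\bV_n)]$. Under (A1) and (A2) we have $\mu_n\to\E[F(X_1,\oX_1)]$ by \cite[Prop.~4.5]{FKSS}.

\begin{prop}\label{split}
Let $X\in\cL_\rho$, assume (A2) and (A3), and let $n$ be even. At expected cost $\cO(n)$ one can sample a variable $\Xi_n$ with $\E[\Xi_n]=\mu_n-\mu_{n/2}$ and $\E[\Xi_n^2]\lesssim n^{-1/\rho}$.
\end{prop}

\begin{proof}
Let $G$ be the number of tosses of a fair coin needed to obtain $n/2$ heads. It has mean $n$ and variance $n$. Poisson thinning, as used in \cite{FKSS}, gives $\mu_{n/2}=\E[F(\bV_G)]$ when $G$ is independent of the chain.

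Simulate and store a trunk $\bV_0,\dots,\bV_n$. To form a branch, draw $G$, start from $\bV_{G\wedge n}$, and take $|G-n|$ fresh steps to reach a state $\bV'$. The value of the branch is
\[
\sgn(n-G)\big(F(\bV')-F(\bV_{G\wedge n})\big),
\]
and its mean is $\mu_n-\mu_{n/2}$. Let $\Xi_n$ be the average over $\lceil\sqrt n\,\rceil$ conditionally independent branches on the same trunk.

The probability $\mathbb P(G=n)$ is computed once in $\cO(n)$ operations, and the ratios of consecutive probabilities are explicit. Inversion, scanning outwards from $n$, then samples $G$ at cost $\cO(1+|G-n|)$. So a branch has expected cost $\cO(\sqrt n)$, and $\Xi_n$ has expected cost $\cO(n)$.

Realise the fresh steps of a branch on an independent copy of $X$. Their total duration $T$ is a sum of $|G-n|$ exponential variables of rate $n$, so $\E[T^2]\le2/n$. The value of the branch has modulus at most $2X^\star_T$, computed for that copy, and this bound is independent of the trunk. For all $h>0$ we have $\E[X^\star_h]\le h^{1/\rho}+2h$ by subadditivity, and $\E[(X^\star_h)^2]\lesssim h+h^2$ by Doob's inequality. Given the trunk, a branch therefore has mean $\cO(n^{-1/(2\rho)})$ and second moment $\cO(n^{-1/2})$. It follows that
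\[
\E[\Xi_n^2]\lesssim n^{-1/\rho}+n^{-1/2}/\lceil\sqrt n\,\rceil\lesssim n^{-1/\rho}.\qedhere
\]
\end{proof}

\begin{theorem}\label{sampling}
Let $\rho\in[1,2]$ and $\nu\ge2$. Consider estimators whose only access to $X$ is through the samples in (A3), with rates $q$ that may be chosen adaptively.
\begin{enumerate}
\item[(i)] There is such an estimator with expected cost $\cO(\nu)$ that satisfies, for all $X\in\cL_\rho$ and all $F$ as in (A2),
\[
e(\widehat F)\lesssim\begin{cases}\nu^{-1/2}\log\nu,&\rho=1,\\ \nu^{-1/(2\rho)},&1<\rho\le2.\end{cases}
\]
\item[(ii)] Any such estimator that draws on average at most $\nu$ samples, for each of these $X$ and $F$, has $e(\widehat F)\gtrsim\nu^{-1/(2\rho)}$ for some $X\in\cL_\rho$ and some $F$ as in (A2).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $L=\lfloor\log_2\nu\rfloor$. Put $\Xi_1=F(\bV_1)$ for the chain of rate one; its variance is $\cO(1)$. For $0\le l\le L$, average $M_l$ independent copies of $\Xi_{2^l}$, and add these independent averages. Proposition \ref{split} gives $|\mu_n-\mu_{n/2}|\lesssim n^{-1/(2\rho)}$, so the bias is $\cO(2^{-L/(2\rho)})$. The expected cost is $\cO(\sum_l2^lM_l)$ and the variance is $\cO(\sum_l2^{-l/\rho}/M_l)$. For $\rho>1$, the choice $M_l=\lceil2^{(L-l)(1+1/\rho)/2}\rceil$ makes these $\cO(2^L)$ and $\cO(2^{-L/\rho})$. For $\rho=1$, the choice $M_l=\lceil2^{L-l}/L\rceil$ makes them $\cO(2^L)$ and $\cO(L^22^{-L})$.

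(ii) Put $h=1/\lceil\sqrt\nu\,\rceil$ and $\epsilon=h^{1/\rho}/3$. With $\mathcal N$ a Poisson process of rate one, let
\[
X_s=\epsilon\,(\mathcal N_{s/h}-s/h),\qquad X'_s=X_{(1+h/2)s}.
\]
For all $s>0$ we have $\E[X_s^2]\le s/9$ and
\[
\E[X^\star_s]\le2\epsilon\min\{s/h,\sqrt{s/h}\}\le\tfrac23s^{1/\rho}.
\]
So both processes lie in $\cL_\rho$. Since $1/h$ is an integer, $X_1\in\epsilon\Z$ and $X_1'\in\epsilon(\Z+\frac12)$. For $F(x,y)=\dist(x,\epsilon\Z)$, the two quantities to be estimated are thus $0$ and $\epsilon/2$.

An extremum of $X'$ at time $\mathbf e(q)$ is the same extremum of $X$ at time $(1+h/2)\mathbf e(q)$. The relative entropy of one sample under $X$ with respect to the same sample under $X'$ is therefore at most that of the two exponential laws. For every $q$ the latter equals
\[
\log(1+h/2)-\frac{h/2}{1+h/2}\le\frac{h^2}8 .
\]
By the chain rule, the relative entropy between the two laws of the whole run of the estimator is at most $\nu h^2/8\le1/8$. Pinsker's inequality bounds their total variation distance by $1/4$. Considering the event $\{\widehat F\ge\epsilon/4\}$, we see that for one of the two processes the estimator errs by at least $\epsilon/4$ with probability at least $3/8$.
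\end{proof}

For $\rho=2$, part (ii) says that the rate $\nu^{-1/4}$ of \cite{FKSS} is the best uniform rate that samples of the factors can give. The obstruction is that these samples cannot detect a small change in the speed of the process. Evaluations of $\Psi$ do detect it.

\section{Remarks on implementation}\label{implementation}

Assumption (B3) holds for the $\beta$-class of Kuznetsov \cite{Kuznetsov} used in \cite{FKSS}, if the special functions in its exponent are given unit cost. It also holds for the CGMY, variance gamma and normal inverse Gaussian models and for stable processes. Those of index $\alpha\in(1,2)$ violate (A1) but are covered by Theorem \ref{main} with any $r\in(1,\alpha)$.

The estimator of Section \ref{samples} is a small modification of the algorithm in \cite{FKSS}. Theorem \ref{main}, in contrast, is an asymptotic result in exact arithmetic. We chose the degree $p=L^3$ and the other parameters to keep the proof short, and the resulting exponent $c$ is large. We have not run numerical experiments and make no claim about performance at moderate accuracy. We leave open whether the logarithmic factors in Theorem \ref{main}, and in the case $\rho=1$ of Theorem \ref{sampling}, can be removed.

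\end{document}
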